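\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}
\newcommand{\E}{\mathbb{E}}

\title{A communication threshold for edge coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-party communication complexity of edge coloring an $n$-vertex graph of maximum degree $\Delta$, when each party holds some of the edges and must output their colors. By Vizing's theorem, $\Delta+1$ colors suffice. Chang, Dolatabadi and Nguyen asked how close to this number one can get with little communication, and in particular whether $\Delta+O(1)$ colors can be reached with $O(n)$ bits. We show that they cannot. With $\Delta+q$ colors and $q\le c\sqrt{\Delta}$, every randomized protocol needs $\Omega(n\log(\Delta/q^2))$ bits, which is $\Omega(n\log\Delta)$ at Vizing's bound. The proof adapts Feige's description complexity method from fair allocation.

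With $\Delta+O(\sqrt{\Delta}+\log n\log\log n)$ colors, parties that share randomness succeed with high probability without communicating at all, and deterministic parties need only $O(\log^2 n)$ bits. Hence for $\log^3 n\le\Delta\le n/11$, the number of extra colors that is necessary and sufficient for linear communication is $\Theta(\sqrt{\Delta})$.
\end{abstract}

\newpage

\section{Introduction}

We consider edge coloring of a graph that is split between two parties. A set $V$ of $n$ vertices and a number $\Delta<n$ are known to both. Alice holds a set $E_A$ of edges, and Bob holds a disjoint set $E_B$. They are promised that $G=(V,E_A\cup E_B)$ is a simple graph of maximum degree at most $\Delta$. As in~\cite{CMNS25}, each party has to output a color for each of its own edges. The combined coloring must be {\em proper}: edges that share an endpoint get different colors.

We write the number of available colors as $\Delta+q$, and refer to $q\ge1$ as the {\em surplus}. By Vizing's theorem~\cite{Vizing64}, a proper coloring exists already for $q=1$, but finding one may require the parties to learn a lot about each other. At the other extreme, with $2\Delta+2$ colors each party can apply Vizing's theorem to its own edges, using colors of its own, and no bits are sent.

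Several points between these extremes are understood. Chang, Mishra, Nguyen and Salim~\cite{CMNS25} showed that $2\Delta$ colors need no communication, and that $2\Delta-1$ colors can be reached with $O(n)$ bits. Chang, Dolatabadi and Nguyen~\cite{CDN26} recently gave a randomized protocol with $(1+\varepsilon)\Delta$ colors, whose communication is sublinear in $n$ when $\Delta=\omega(1)$. They asked how far the number of colors can be pushed towards Vizing's bound without substantially increasing the communication. Specifically, can $\Delta+O(1)$ or $\Delta+1$ colors be reached with $O(n)$ bits in expectation?

In this paper we answer the specific question in the negative, and for $\log^3 n\le\Delta\le n/11$ we determine the required surplus up to a constant factor. We view the colors at a vertex as indivisible items that are to be divided between two agents. This lets us use ideas that Feige~\cite{Feige24} developed for the communication complexity of fair allocation.

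\subsection{Communication complexity}

We use the standard two-party model~\cite{KN97}. The {\em transcript} is the sequence of bits sent by the parties. In a randomized protocol the parties also see a common random string, and the {\em cost} is the expected length of the transcript on a worst case input.

For given $n$ and $\Delta$, let $RCC(q)$ be the least cost of a randomized protocol that, on every input, produces a proper coloring with $\Delta+q$ colors with probability at least $\frac23$. Let $CC(q)$ be the least cost of a deterministic protocol. Allowing errors only strengthens our lower bounds. Our upper bound on $RCC(q)$ is attained by a protocol that never errs.

\subsubsection{Description complexity}

Suppose that $E_B$ is fixed and known to Alice. She can then compute a proper coloring of all of $G$ on her own. Even so, Bob has to output colors for $E_B$, and Alice must describe to him colors that leave room for her edges.

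\begin{definition}
A proper coloring of $E_B$ with $\Delta+q$ colors {\em accommodates} $E_A$ if it extends to a proper coloring of $E_A\cup E_B$ with the same set of colors. The {\em palette} of a vertex $v$ is the set of colors that the coloring of $E_B$ does not use at $v$.
\end{definition}

Following~\cite{Feige24}, we call the number of bits needed for such a description the {\em description complexity}. It is a lower bound on the communication complexity. It is large if no single coloring of $E_B$ accommodates more than a tiny fraction of Alice's possible inputs.

\subsection{Some intuition}
\label{sec:intuition}

The following informal discussion explains the role of $\sqrt{\Delta}$. Let $x$ be a vertex of degree $\Delta$, at which only $d$ of the edges are Alice's. The palette of $x$ then has $d+q$ colors. Alice's neighbors of $x$ may be of two kinds, and they make opposite demands on this palette.

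\begin{itemize}
\item A {\em peer} is a neighbor whose own palette is also small. The two palettes need a common color. This calls for drawing all small palettes from one small set of colors.
\item A {\em hub} is a neighbor that has about $\Delta$ edges of Alice. The palettes of its neighbors must together contain about $\Delta$ colors. This calls for spreading the small palettes over all colors.
\end{itemize}

By the birthday paradox, two palettes that are spread at random tend to intersect once their size exceeds $\sqrt{\Delta}$. So if $q\gg\sqrt{\Delta}$, we may hope that random palettes serve both kinds of neighbors. If instead $q\ll d\ll\sqrt{\Delta}$, the palette of $x$ needs a concentrated color for nearly every peer and a spread color for nearly every hub, and it has few colors to spare. Bob must then learn, to good accuracy, how many peers $x$ has.

\subsection{Our main results}

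\subsubsection{Small surplus}

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that whenever $1\le q\le c\sqrt{\Delta}$ and $n\ge11\Delta$,
\[
RCC(q)=\Omega\left(n\log\frac{\Delta}{q^2}\right).
\]
This holds even if $G$ is bipartite and Alice knows $E_B$.
\end{theorem}

In particular, a surplus of $O(1)$, or even of $\Delta^{0.49}$, requires $\Omega(n\log\Delta)$ bits for all sufficiently large $\Delta$. This rules out the $O(n)$ bound asked about in~\cite{CDN26}. For $\Delta=n^{\Omega(1)}$ the lower bound is $\Omega(n\log n)$.

\subsubsection{Large surplus}

\begin{theorem}
\label{thm:upper}
For all $n$ and $\Delta$ there is a surplus $q=O(\sqrt{\Delta}+\log n\log\log n)$ for which the following hold.
\begin{enumerate}
\item With a common random string and no communication, the parties can produce a proper coloring with probability at least $1-2/n^2$.
\item There is a randomized protocol of cost at most~$4$ that never errs.
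\item $CC(q)=O(\log^2 n)$.
\end{enumerate}
\end{theorem}

Together, the two theorems give a threshold. See also Table~\ref{tab:results}.

\begin{corollary}
\label{cor:threshold}
There is a constant $C$, and for every constant $K$ there is a constant $c_K>0$, such that the following holds for $\log^3 n\le\Delta\le n/11$. If $q\ge C\sqrt{\Delta}$ then $RCC(q)\le4$. If $1\le q\le c_K\sqrt{\Delta}$ then $RCC(q)>Kn$.
\end{corollary}

\begin{table}[hbt!]
\centering
\begin{tabular}{| m{3.3cm} || m{6.6cm} | m{2.4cm} |}
\hline
Number of colors & Communication & Source \\
\hline\hline
$2\Delta$ & none & \cite{CMNS25} \\
\hline
$2\Delta-1$ & $O(n)$ deterministic & \cite{CMNS25} \\
\hline
$(1+\varepsilon)\Delta$ & $o(n)$ randomized, if $\Delta=\omega(1)$ & \cite{CDN26} \\
\hline
$\Delta+C\sqrt{\Delta}$ & $O(1)$ randomized and $O(\log^2 n)$ deterministic, if $\Delta\ge\log^3 n$ & Theorem~\ref{thm:upper} \\
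\hline
$\Delta+q$, $q\le c\sqrt{\Delta}$ & $\Omega(n\log(\Delta/q^2))$ randomized & Theorem~\ref{thm:lower} \\
\hline
\end{tabular}
\caption{Dependence of the communication on the number of colors. The last row assumes $n\ge 11\Delta$.}
\label{tab:results}
\end{table}

Part~3 of Theorem~\ref{thm:upper} addresses another question of~\cite{CDN26}: whether sublinear communication with $(1+\varepsilon)\Delta$ colors is possible deterministically. The answer is positive when $\Delta=\omega(\log n\log\log n)$. For $\Delta=O(\log n)$, Theorem~\ref{thm:upper} gives nothing, whereas the protocol of~\cite{CDN26} still applies.

\subsubsection{Vertex coloring}

Flin and Mittal~\cite{FM25} showed that the randomized communication complexity of $(\Delta+1)$-vertex coloring is $\Theta(n)$. Their lower bound uses graphs of bounded degree, and~\cite{CDN26} ask whether the complexity decreases as $\Delta$ grows. Our method gives a short proof that it does not.

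\begin{proposition}
\label{pro:vertex}
For all $\Delta\ge1$ and $n\ge2\Delta+2$, a randomized protocol in which both parties output a proper $(\Delta+1)$-coloring of the vertices of $G$, with probability at least $\frac23$, has cost at least $\Omega(n)-1$. The hidden constant does not depend on $\Delta$.
\end{proposition}

\subsubsection{Computational complexity}

The lower bounds place no limit on the running time of the parties. The randomized protocols run in polynomial time (in expectation), as they only compute maximum weight matchings and Vizing colorings. The deterministic protocol uses a list of random strings that we prove to exist but do not construct.

\subsection{Related work}

The closest earlier results are those of~\cite{CMNS25,CDN26,FM25}, described above. It is also shown in~\cite{CMNS25} that $2\Delta-1$ colors require $\Omega(n)$ bits, using graphs of bounded degree. We are not aware of an earlier superlinear lower bound for two-party edge coloring. A main ingredient of~\cite{CDN26} is a two-party version of the constructive Lov\'asz local lemma. We do not use the local lemma, and we pay for this with the terms that depend on $n$ in Theorem~\ref{thm:upper}.

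Our lower bound method is taken from Feige~\cite{Feige24}. He bounds the randomized description complexity of fair allocations through the probability that one fixed allocation is fair for a random instance. For $n$ agents with binary valuations over $m$ items he obtains $\Omega(n\log\frac mn)$ bits, because every bundle must contain a prescribed number of valuable items. We show that almost every palette must contain, approximately, a prescribed number of {\em popular} colors. The new difficulty is that colors have no intrinsic value, so popularity has to be defined from Bob's coloring itself. Our protocol also borrows from Feige's protocol for binary valuations, which orders the items at random, hands out intervals of this order, and serves what is left over by a wasteful method. We claim no novelty for dividing colors at random. The contribution of Theorem~\ref{thm:upper} is an analysis that loses only $O(\sqrt{\Delta})$ colors, however unevenly the edges are split.

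Using the free colors of nearly saturated vertices as an obstacle goes back to the online lower bound of Bar-Noy, Motwani and Naor~\cite{BMN92}. Cohen, Peng and Wajc~\cite{CPW19} observed that online edge coloring needs $\Delta+\Omega(\sqrt{\Delta})$ colors. Those bounds concern algorithms that know nothing about future edges, whereas we need to bound how much Bob has to know. Building an edge coloring one color at a time, by rounding fractional matchings, is a familiar approach, and is used in~\cite{CPW19} as well.

For list edge coloring, Kahn~\cite{Kahn96} showed that lists of size $(1+o(1))\Delta$ suffice, and Molloy and Reed~\cite{MR00} reduced this to $\Delta+O(\sqrt{\Delta}\log^4\Delta)$. These results do not apply directly here. The list of an edge is the intersection of two palettes, and it may be far smaller than the degrees of the endpoints.

\subsection{Preliminaries}
\label{sec:prelim}

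Logarithms are in base~2, except for $\ln$. In Theorem~\ref{thm:upper} we assume that $n\ge4$. We write $z^+$ for $\max(z,0)$, and $H[U]$ for the subgraph of $H$ induced by $U$. We use the following classical results.

\begin{itemize}
\item {\bf Vizing's theorem}~\cite{Vizing64}. A simple graph of maximum degree $D$ has a proper edge coloring with $D+1$ colors. One can be found in polynomial time.
\item {\bf The matching polytope}~\cite{Edmonds65}. A nonnegative vector $f$ indexed by the edges of a graph is a convex combination of matchings if and only if its sum over the edges at each vertex is at most~1, and its sum over the edges inside each vertex set of odd size $k$ is at most $\frac{k-1}{2}$.
\item {\bf The matching matroid}~\cite{EF65}. The vertex sets that can be covered by a matching are the independent sets of a matroid. Its rank function $r(W)$ is the largest number of vertices of $W$ covered by one matching. Since the greedy algorithm is optimal for matroids~\cite{Edmonds71}, for vertex weights $w_v\ge0$ the largest weight covered by a matching is $\int_0^\infty r(\{v:w_v>\theta\})\,d\theta$.
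\end{itemize}

We also use Hoeffding's inequality, and the fact that a binomial random variable with mean $\mu$ is at least $k$ with probability at most $(e\mu/k)^k$, for a positive integer $k$.

\section{Our approach for proving lower bounds}

Both lower bounds rest on the following bounded error version of the lower bound lemma of~\cite{Feige24}, which in turn is a form of Yao's principle~\cite{Yao77}.

\begin{lemma}
\label{lem:description}
Fix an input for Bob and a distribution over inputs for Alice. Suppose that each fixed output of Bob is part of a correct solution with probability at most $p$ over Alice's input. Then every protocol that succeeds with probability at least $\frac23$ on every input has cost at least $\frac13\log\frac1p-1$.
\end{lemma}

\begin{proof}
Let the cost be $C$. By Markov's inequality, on every input the protocol both succeeds and sends at most $3C$ bits with probability at least $\frac13$. Fix the randomness of the protocol so that this happens with probability at least $\frac13$ over Alice's input. Bob's output is now a function of the transcript. There are fewer than $2^{3C+1}$ transcripts of length at most $3C$, so $2^{3C+1}p\ge\frac13$. This gives $3C\ge\log\frac1p-3$.
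\end{proof}

\section{Small surplus}

In this section we prove Theorem~\ref{thm:lower}. Set
\[
R=\left\lfloor\left(\frac{\sqrt{\Delta}}{32q}\right)^{1/3}\right\rfloor,\qquad
\ell=qR,\qquad d=qR^2,\qquad N=\Delta\left\lfloor\frac{n}{11\Delta}\right\rfloor .
\]
We choose the constant $c$ so that $q\le c\sqrt{\Delta}$ implies $R\ge23^2$. We then have $q\le\ell\le d\le\sqrt{\Delta}\le N$ and $N\ge n/22$. Since $\sqrt{\Delta}\ge32qR^3$, we also have
\begin{equation}
\label{eq:parameters}
\frac{d^2}{\sqrt{\Delta}}\le\frac{\ell}{32}.
\end{equation}

\subsection{The hard distribution}

We use five disjoint sets of vertices: $X$ and $X'$ of size $N$ each, $Y$ and $Y'$ of size $4N$ each, and a set $Z$ of $Nd/\Delta$ {\em hubs}. Together they have at most $11N\le n$ vertices. All other vertices are isolated.

Bob's input is fixed. It consists of a $(\Delta-d)$-regular simple bipartite graph between $X$ and $X'$, and another one between $Y$ and $Y'$.

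Alice's input is drawn as follows.

\begin{enumerate}
\item For each $x\in X$, choose $h_x$ uniformly and independently from $\{1,\ldots,d\}$.
\item {\em Hub edges.} Fix a partition of $X$ into groups of size $\Delta$, and give each group $d$ hubs of its own. Join $x$ to the first $d-h_x$ hubs of its group.
\item {\em Peer edges.} Go over the vertices of $X$ in a fixed order. Give each $x$ a total of $h_x$ edges to $Y$, one at a time. Each edge goes to a uniformly random {\em eligible} vertex of $Y$, namely, one that has fewer than $d$ edges of Alice so far and is not yet adjacent to $x$.
\end{enumerate}

There are at most $Nd$ peer edges, so at most $N$ vertices of $Y$ ever reach $d$ of them. At most $d\le N$ further vertices are adjacent to $x$. Hence at least $2N$ vertices are eligible in every step.

The graph $G$ is simple, and is bipartite with sides $X\cup Y'$ and $Y\cup Z\cup X'$. Vertices of $X$ have degree exactly $\Delta$, and no vertex has larger degree.

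\subsection{One coloring accommodates few inputs}

\begin{lemma}
\label{lem:few}
Every proper coloring of $E_B$ with $\Delta+q$ colors accommodates Alice's input with probability at most $R^{-N/2}$.
\end{lemma}

\begin{proof}
Fix the coloring, and let $S_v$ be the palette of $v$. For $v\in X\cup Y$ we have $|S_v|=d+q\le2d$. Call a color {\em popular} if it is in the palettes of more than $|Y|/\sqrt{\Delta}$ vertices of $Y$. There are at most $2d\sqrt{\Delta}$ popular colors. For $x\in X$, let $k_x$ be the number of popular colors in $S_x$. Call a pair $(x,y)\in X\times Y$ {\em lucky} if $S_x\cap S_y$ contains a color that is not popular. None of these notions depends on Alice's input.

We first show that few peer edges are lucky. Each $x$ forms a lucky pair with at most $2d\cdot|Y|/\sqrt{\Delta}=8dN/\sqrt{\Delta}$ vertices of $Y$. So each peer edge is lucky with probability at most $4d/\sqrt{\Delta}$, conditioned on the numbers $h_x$ and on all earlier edges. The number $L$ of lucky peer edges is therefore stochastically dominated by a binomial variable with $Nd$ trials and mean $4Nd^2/\sqrt{\Delta}$. By~(\ref{eq:parameters}) this mean is at most $N\ell/8$, and thus
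\begin{equation}
\label{eq:lucky}
\Pr[L\ge N\ell]\le(e/8)^{N\ell}\le2^{-NR}\le R^{-N}.
\end{equation}

Now suppose that $L<N\ell$ and that the coloring extends to Alice's edges. Fix an extension. Let $u_x$ be the number of peer edges at $x$ whose color is not popular, and let $z_x$ be the number of hub edges at $x$ whose color is popular. Edges of the first kind are lucky, so $\sum_x u_x<N\ell$. A hub uses each popular color at most once, so by~(\ref{eq:parameters}),
\[
\sum_x z_x\le\frac{Nd}{\Delta}\cdot2d\sqrt{\Delta}\le\frac{N\ell}{16}.
\]
Exactly $h_x-u_x+z_x$ of Alice's edges at $x$ have popular colors. Her $d$ edges at $x$ use all but $q$ colors of $S_x$, so this number lies between $k_x-q$ and $k_x$. It follows that $|h_x-k_x|\le q+u_x+z_x$, and hence
\begin{equation}
\label{eq:close}
\sum_{x\in X}|h_x-k_x|\le3N\ell.
\end{equation}

The number of integer vectors $(h_x)_{x\in X}$ that satisfy~(\ref{eq:close}) is at most
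\[
2^N\binom{3N\ell+N}{N}\le\bigl(2e(3\ell+1)\bigr)^N\le(22\ell)^N.
\]
The vector $(h_x)$ is uniform among $d^N$ possibilities, so~(\ref{eq:close}) holds with probability at most $(22/R)^N$. Together with~(\ref{eq:lucky}), the coloring accommodates Alice's input with probability at most $(22/R)^N+R^{-N}\le(23/R)^N\le R^{-N/2}$.
\end{proof}

Lemmas~\ref{lem:description} and~\ref{lem:few} give $RCC(q)\ge\frac N6\log R-1$. By the choice of $R$ we have $\Delta/q^2\le1024(2R)^6\le R^8$. Since $N\ge n/22$, the lower bound is $\Omega(n\log(\Delta/q^2))$. Bob's input was fixed throughout, so it makes no difference whether Alice knows it. This proves Theorem~\ref{thm:lower}.

\section{Large surplus}

In this section we prove Theorem~\ref{thm:upper}.

\subsection{A single color}

Suppose that a party may use a given color only on a random set $U$ of vertices. If $T$ colors remain, it would like this color to serve each vertex $v$ with probability $\deg(v)/T$. The next lemma shows that this can nearly be achieved, in a weighted sense. The probabilities of belonging to $U$ may vary greatly between vertices.

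\begin{lemma}
\label{lem:one}
Let $H$ be a simple graph on $V$, and let $T,\eta>0$ satisfy $\eta^2T\ge9$. Write $t_v=\deg_H(v)/T$. Let $U$ contain each vertex $v$ independently with probability $p_v$, where $t_v+\eta\le p_v\le1$. Then for all weights $w_v\ge0$, the largest weight covered by a matching of $H[U]$ has expectation at least $\sum_v w_v(t_v-\eta)$.
\end{lemma}

The proof appears in Appendix~\ref{app:one}.

\subsection{A protocol without communication}

The protocol works in phases. It maintains a number $D$, which bounds the number of uncolored edges at each vertex, counting the edges of both parties. Initially $D=\Delta$. The sequence of values of $D$ depends only on $n$ and $\Delta$. Define
\[
s=s(D)=\left\lceil\max\{7\sqrt{D},\,24\ln n\}\right\rceil .
\]

{\bf The protocol.} As long as $D\ge40s$, perform the following phase.

\begin{enumerate}
\item Let $T_0=D+2s$ and $m=\lfloor T_0/10\rfloor$. Take $T_0$ {\em slots}. Slots $1,\ldots,m$ are new colors. The other slots serve only for bookkeeping.
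\item For each vertex $v$, the common random string specifies an independent, uniformly random order of the slots. If Alice has $a_v$ uncolored edges at $v$, she {\em owns} at $v$ the first $a_v+s$ slots in this order. If Bob has $b_v$ uncolored edges at $v$, he owns the last $b_v+s$ slots.
\item Each party, on its own, goes over the colors $j=1,\ldots,m$. Let $H$ be the graph of its uncolored edges, and let $U$ be the set of vertices at which it owns $j$. Let $g_v$ be the number of misses of $v$ so far in this phase (initially~0). The party picks a matching in $H[U]$ that covers the largest weight under $w_v=2^{g_v}$, breaking ties by a fixed rule, and gives its edges color $j$. Every vertex of $U$ that is not covered has a {\em miss}. If some $g_v$ exceeds $s/2$, the party {\em fails} and stops.
\item Replace $D$ by $T_0-m$.
\end{enumerate}

When $D<40s$, each party colors its remaining edges by Vizing's theorem, using $D+1$ new colors of its own.

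Observe that the actions of a party, and whether it fails, depend only on its own edges and on the common random string.

\begin{lemma}
\label{lem:correct}
If neither party fails, then the coloring is proper. It uses $\Delta+O(\sqrt{\Delta}+\log n\log\log n)$ colors.
\end{lemma}

\begin{proof}
Suppose that $a_v+b_v\le D$ for all $v$ at the start of a phase. Then the parties own disjoint sets of slots at each vertex, so the phase creates no conflict.

Consider one party, and let $P_v$ be the number of slots that it owns at $v$ and that have not yet been processed. Throughout the phase,
\begin{equation}
\label{eq:slack}
P_v-\deg_H(v)=s-g_v .
\end{equation}
Indeed, this holds initially. Processing a color owned at $v$ decreases $P_v$ by one, and either decreases $\deg_H(v)$ by one or increases $g_v$ by one. Other colors change none of the three quantities.

So a party that does not fail ends the phase with $\deg_H(v)\le P_v$. The unprocessed slots of the two parties at $v$ are disjoint subsets of a set of size $T_0-m$. Hence $a_v+b_v\le D$ holds again for the new value of $D$. By induction, the coloring is proper.

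Let $D_i$ and $s_i$ be the parameters of phase $i$, and let $D^*$ be the final value of $D$. Phase $i$ uses $D_i+2s_i-D_{i+1}$ colors, and the last step uses $2D^*+2$. The total is
\[
\Delta+2\sum_i s_i+D^*+2 .
\]
The stopping condition gives $D^*=O(\log n)$. In every phase $D_i\ge40s_i$, which implies $T_0\le1.05D_i$ and $D_i\ge200$. Therefore $D_{i+1}\le0.9T_0+1\le0.95D_i$. Phases with $7\sqrt{D_i}\ge24\ln n$ thus contribute $O(\sqrt{\Delta})$ to $\sum_i s_i$. The other phases have $D_i<12\ln^2n$. There are $O(\log\log n)$ of them, and each contributes $O(\log n)$.
\end{proof}

The number of misses is what makes the analysis tight. The number of colors that a party owns at a vertex in one phase fluctuates by about $\sqrt{D}$, and a union bound over these fluctuations would cost a factor of $\sqrt{\log n}$. But they cancel in~(\ref{eq:slack}), and misses are rare.

\begin{lemma}
\label{lem:fail}
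For every set of edges of maximum degree at most $\Delta$, a party that holds this set fails with probability at most $n^{-2}$.
\end{lemma}

\begin{proof}
Consider a phase, and condition on the earlier phases, in which the party did not fail. By~(\ref{eq:slack}), its own degrees are at most $D$, regardless of what the other party does. So the phase is well defined for it. The sets of slots that it owns at the different vertices are independent, uniformly random sets of given sizes.

We reveal these sets one color at a time. Suppose that colors $1,\ldots,j-1$ have been processed without failure. Let $T=T_0-j+1$ be the number of unprocessed slots, so that $0.9T_0\le T\le T_0$. The graph $H$ and the numbers $g_v$ and $P_v$ are determined by what has been revealed. Conditioned on this information, $U$ contains each $v$ independently with probability $p_v=P_v/T$.

Put $\eta=\frac{s}{2T}$ and $t_v=\deg_H(v)/T$. By~(\ref{eq:slack}) and $0\le g_v\le s/2$, we have $\eta\le p_v-t_v\le2\eta$. Moreover,
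\[
\eta^2T=\frac{s^2}{4T}\ge\frac{49D}{4\cdot1.05D}>9 ,
\]
so Lemma~\ref{lem:one} applies. Let $\Phi=\sum_v2^{g_v}$. Processing color $j$ increases $\Phi$ by the weight of $U$ minus the weight covered by the matching. The expected increase is therefore at most
\[
\sum_v2^{g_v}(p_v-t_v+\eta)\le3\eta\,\Phi\le\frac{5s}{3T_0}\,\Phi .
\]
If the party fails, we keep $\Phi$ unchanged from then on. Initially $\Phi=n$, and there are at most $T_0/10$ colors. So at the end of the phase $\E[\Phi]\le ne^{s/6}$. Failure implies $\Phi>2^{s/2}$, and by Markov's inequality it has probability at most
\[
ne^{s/6}2^{-s/2}\le ne^{-s/6}\le n^{-3}.
\]
Since $D$ decreases in every phase, there are at most $n$ phases. A union bound completes the proof.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:fail} prove part~1 of Theorem~\ref{thm:upper}.

\subsection{Removing the error and the randomness}

For part~2, each party sends one bit saying whether it failed. If either did, they start over with fresh randomness. Each attempt succeeds with probability at least $\frac12$, so the expected number of bits is at most~4.

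For part~3 we use Newman's argument~\cite{Newman91}. Draw $M=8n^2$ independent random strings. Fix a party and a set of edges for it. On each string it fails with probability at most $\frac14$. By Hoeffding's inequality, it fails on at least half of the strings with probability at most $e^{-M/8}=e^{-n^2}$. There are two parties and at most $2^{n^2/2}$ sets of edges. Hence there is a list of $M$ strings such that each party, on each of its inputs, fails on fewer than $M/2$ of them. Fix such a list.

The parties now find a string that is good for both by a binary search, of the kind used in~\cite{FM25} for finding a free color. They maintain an interval of the list on which their two failure counts sum to less than the length of the interval. The whole list has this property, and whenever an interval has it, so does one of its halves. Exchanging the counts for one half takes $O(\log n)$ bits. After $O(\log n)$ rounds a single string remains, and neither party fails on it. This completes the proof of Theorem~\ref{thm:upper}.

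\section{Vertex coloring}

Here we prove Proposition~\ref{pro:vertex}.

\medskip
\begin{proof}
Let $r=\Delta+1$. Bob has no edges. Fix $\lfloor n/(2r)\rfloor\ge n/(4r)$ disjoint groups of $2r$ vertices. In each group independently, choose a uniformly random subset of size $r$. Give Alice a clique on this subset, and a clique on the rest of the group.

Fix a coloring of $V$ with $r$ colors. It is proper on a group only if every color appears there exactly twice, and the chosen subset contains one vertex of each color. This has probability at most
\[
\frac{2^r}{\binom{2r}{r}}=\prod_{i=1}^r\frac{i}{2i-1}\le\left(\frac23\right)^{r-1}\le\left(\frac23\right)^{r/2}.
\]
So the coloring is proper with probability at most $(2/3)^{n/8}$. Now apply Lemma~\ref{lem:description}.
\end{proof}

\section{Discussion and open questions}

\subsection{The cost of Vizing's bound}

We have located the surplus at which linear communication stops being enough, but we have not determined the complexity below it. For $q=1$ our lower bound is $\Omega(n\log\Delta)$, while sending all edges takes $O(n\Delta\log n)$ bits. Do $n(\log n)^{O(1)}$ bits suffice? Our hard instances hide one number per vertex, so a much stronger lower bound would need a different construction.

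\subsection{Small degrees}

Theorem~\ref{thm:lower} holds for all $\Delta$ above a constant, but Corollary~\ref{cor:threshold} assumes $\Delta\ge\log^3n$. Can $\Delta+O(\sqrt{\Delta})$ colors be reached with $O(n)$ bits for every $\Delta$? Lemma~\ref{lem:one} does not involve $n$. The obstacle is that maximum weight matchings depend on the whole graph, which prevents a direct use of the local lemma in place of Markov's inequality.

\subsection{More than two parties}

Our protocol uses the fact that an order has two ends. Each party can find its slots without knowing the degrees of the other. With three parties this is no longer so. How much surplus do they need in order to avoid communication?

\appendix

\section{Matchings in random induced subgraphs}
\label{app:one}

In this section we prove Lemma~\ref{lem:one}. We use two inequalities for a random variable $Q$ with variance $\sigma^2$:
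\begin{equation}
\label{eq:variance}
\E(Q-\E Q)^+\le\frac{\sigma}{2},\qquad\quad
\E(Q-\E Q-\gamma)^+\le\frac{\sigma^2}{4\gamma}\quad\text{for }\gamma>0 .
\end{equation}
The first holds because its left side equals $\frac12\E|Q-\E Q|$. The second follows from $(z-\gamma)^+\le z^2/(4\gamma)$. We apply them to $-Q$ as well.

\medskip
\begin{proof}
For $W\subseteq V$, let $r(W)$ be the largest number of vertices of $W$ covered by a matching of $H[U]$. By the formula for the matching matroid in Section~\ref{sec:prelim}, it suffices to prove that for every fixed $W$,
\begin{equation}
\label{eq:rank}
\E[r(W)]\ge\sum_{v\in W}(t_v-\eta).
\end{equation}
Indeed, integrating~(\ref{eq:rank}) over the sets $W=\{v:w_v>\theta\}$ gives the lemma.

Fix $W$. Call an edge of $H$ {\em inner} if both its endpoints are in $W$, and {\em outer} if exactly one is. For $u\in W$, let $Ti_u$ and $To_u$ be the numbers of inner and outer edges at $u$, so that $i_u+o_u=t_u\le p_u$. We give each edge $uv$ of $H[U]$ an initial {\em mass}
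\[
f_{uv}=
\begin{cases}
\dfrac{1}{p_up_vT} & \text{if } u,v\in W,\\[3mm]
\dfrac{1+\eta/(4p_v)}{p_up_vT} & \text{if } u\in W \text{ and } v\notin W.
\end{cases}
\]
All other edges get mass~0. Since $p_v\ge\eta$, the numerators are at most $\frac54$, and their squares are at most~2.

We decrease the masses in three steps. To {\em trim} a set of edges to a cap means to decrease their masses, by no more than necessary, until their sum is at most the cap. Means and variances below refer to the initial masses. Conditioned on a vertex being in $U$, the masses of its edges are independent, because $H$ is simple.

\medskip
{\bf Step 1: inner edges.} For each $v\in W\cap U$ in turn, trim the inner edges at $v$ to $i_v/p_v$.

Conditioned on $v\in U$, the mass of these edges has mean $i_v/p_v$. Its variance is at most $\alpha_v/p_v^2$, where
\[
\alpha_v=\sum_{u\in W:\ uv\in H}\frac{1}{p_uT^2}.
\]
By~(\ref{eq:variance}), and since $v\in U$ with probability $p_v$, the expected mass removed at $v$ is at most $\sqrt{\alpha_v}/2$. Exchanging the order of summation gives
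\[
\sum_{v\in W}\alpha_v=\sum_{u\in W}\frac{i_u}{p_uT}\le\frac{|W|}{T}.
\]
By the Cauchy--Schwarz inequality, the expected total mass removed is at most $|W|/(2\sqrt{T})$. Initially, twice the total inner mass has expectation $\sum_{v\in W}i_v$. After trimming, its expectation is therefore at least
\begin{equation}
\label{eq:inner}
\sum_{v\in W}i_v-\frac{|W|}{\sqrt{T}} .
\end{equation}

{\bf Step 2: outer edges, at their endpoints in $W$.} For each $u\in W\cap U$, trim the outer edges at $u$ to $o_u/p_u$.

Suppose that $o_u>0$, and let $\beta_u=\sum_{v\notin W:\ uv\in H}1/p_v$. Conditioned on $u\in U$, the mass of the outer edges at $u$ has mean
\[
\frac{o_u}{p_u}+\gamma_u,\qquad\text{where }\ \gamma_u=\frac{\eta\beta_u}{4p_uT},
\]
and variance at most $2\beta_u/(p_uT)^2$. By~(\ref{eq:variance}), the expected amount by which it falls short of $o_u/p_u$ is at most
\[
\frac{2\beta_u}{(p_uT)^2}\cdot\frac{1}{4\gamma_u}=\frac{2}{\eta p_uT}.
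\]
Multiplying by $p_u$, the outer mass left at $u$ has expectation at least $o_u-\frac{2}{\eta T}$. This bound is trivial if $o_u=0$.

\medskip
{\bf Step 3: outer edges, at their endpoints outside $W$.} For each $v\in U\setminus W$, trim the edges at $v$ to $(t_v+\eta/2)/p_v$.

Conditioned on $v\in U$, the initial mass at $v$ has mean at most
\[
\frac{t_v}{p_v}\left(1+\frac{\eta}{4p_v}\right)\le\frac{t_v+\eta/4}{p_v},
\]
which is below the cap by $\frac{\eta}{4p_v}$. Its variance is at most $\sum_{u\in W:\ uv\in H}\frac{2}{p_up_v^2T^2}$. Step~2 can only decrease the mass at $v$. So by~(\ref{eq:variance}), after multiplying by $p_v$, the expected mass removed at $v$ is at most $\sum_{u\in W:\ uv\in H}\frac{2}{\eta p_uT^2}$. Summing over $v\notin W$ gives at most
\[
\sum_{u\in W}\frac{2o_u}{\eta p_uT}\le\frac{2|W|}{\eta T}.
\]
After Steps~2 and~3, the total outer mass therefore has expectation at least
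\begin{equation}
\label{eq:outer}
\sum_{u\in W}o_u-\frac{4|W|}{\eta T}.
\end{equation}

{\bf Rounding.} From now on $f$ denotes the final masses, and $f(v)$ denotes their sum over the edges at $v$. The sum $\sum_{v\in W}f(v)$ counts inner edges twice and outer edges once. Since $\eta^2T\ge9$, we have $\frac{1}{\sqrt{T}}+\frac{4}{\eta T}\le\frac{\eta}{3}+\frac{4\eta}{9}\le\eta$. Adding~(\ref{eq:inner}) and~(\ref{eq:outer}) thus gives
\begin{equation}
\label{eq:total}
\E\Big[\sum_{v\in W}f(v)\Big]\ge\sum_{v\in W}(t_v-\eta).
\end{equation}

It remains to check that $f$ is in the matching polytope of $H[U]$. This follows from a standard argument for fractional matchings with small entries. Put $\mu_v=\frac{\eta}{2p_v}$. The caps and the inequality $t_v+\eta\le p_v$ give
\[
f(v)\le\frac{t_v+\eta/2}{p_v}\le1-\mu_v .
\]
Also, each edge at $v$ has mass at most $\frac{5}{4\eta p_vT}\le\mu_v$. Let $O$ be a set of $k$ vertices. Since $H$ is simple, the edges inside $O$ at a vertex $v\in O$ have total mass at most
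\[
\min\{1-\mu_v,\ (k-1)\mu_v\}\le\frac{k-1}{k}(1-\mu_v)+\frac1k(k-1)\mu_v=\frac{k-1}{k}.
\]
So the edges inside $O$ have total mass at most $\frac{k-1}{2}$. By Edmonds' theorem, $f$ is a convex combination of matchings of $H[U]$. One of these matchings covers at least $\sum_{v\in W}f(v)$ vertices of $W$. Hence~(\ref{eq:total}) implies~(\ref{eq:rank}).
\end{proof}

\end{document}
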